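\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ud}{\mathrm d}
\newcommand{\IF}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Stable soap film cones in dimension four]{On the flatness of stable soap film cones with at most five chambers in $\R^4$}
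\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Simons theorem for three-dimensional cones in $\R^4$ with triple
junctions and tetrahedral singularities. If such a cone is stable and
separates at most five chambers, then it is the flat cone dual to a simplex.
This holds for equal surface tensions, and more generally for tensions that
are distances between points of a Euclidean space. In the latter class the
number five is optimal. For area-minimizing partitions, the cones with at
most five chambers are therefore the hyperplane, $\bY\times\R^2$,
$\bT\times\R$ and the regular simplex cone. The proof does not use the Simons
identity. Two vector-valued variations show that the Jacobi form of the link
is positive on the orthogonal complement of the locally constant normal
fields. A curved face would give five independent nonpositive directions,
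which is too many.
\end{abstract}

\maketitle

\section{Setting and statement}\label{sec:setting}

\subsection{Introduction}

Soap films and interfaces between immiscible fluids minimize a sum of areas
weighted by surface tensions, and their singularities are modeled on cones.
For equal tensions in $\R^3$, Taylor \cite{Tay76} proved that the only models
are the plane, the triple junction $\bY\times\R$ and the tetrahedral cone
$\bT$. Simon \cite{Sim93} and Colombo--Edelen--Spolaor \cite{CES22} extended
this description to higher dimensions, outside a set of codimension four in
the ambient space. To go further one must understand three-dimensional cones
in $\R^4$. Their classification is a long-standing problem; see
\cite{SM96,Dav18}.

Two minimizing cones that are not cylinders are known in $\R^4$. They are the
cones over the two-skeleta of the regular simplex, by Lawlor--Morgan
\cite{LM94}, and of the hypercube, by Brakke \cite{Bra91}. Cones with flat
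faces were studied by Sullivan \cite{Sul95}, and the minimizing ones in $\R^4$
were classified by Valfells \cite{Val22}. In $\R^3$ the faces of a stationary
cone are automatically flat. In $\R^4$ they are cones over minimal surfaces
of $\Sp^3$, so flatness has to be proved.

In the absence of junctions, flatness follows from stability, by Almgren
\cite{Alm66} and Simons \cite{Sim68}. Simons tests the second variation with
the length of the second fundamental form. At a triple junction the three
normal displacements must satisfy a linear relation, which this function
violates. Wang met the same obstruction in his work on stable surfaces with
junctions in $\R^3$ \cite{Wan21,Wan22}, and asked for a Bernstein theorem in
higher dimensions \cite[Question~7.3]{Wan21}. For capillary cones in $\R^4$,
where only one sheet moves, flatness of minimizers was proved by
Chodosh--Edelen--Li \cite{CEL24}. We determine here for how many chambers the
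theorem of Almgren and Simons remains true in $\R^4$ when all sheets move.

We first specify the class of cones. A \emph{tetrahedral cone} in a
three-dimensional vector space is the union of the six plane sectors spanned
by pairs among four vectors whose convex hull contains $0$ in its interior.

\begin{defn}\label{def:plateau}
Let $X\subset\Sp^3$ be compact and nonempty. The components
$\Omega_1,\dots,\Omega_m$ of $\Sp^3\setminus X$ are called \emph{chambers}.
The cone $\bC\subset\R^4$ over $X$ is a \emph{Plateau cone} with link $X$ and
tensions $\sigma_{ij}=\sigma_{ji}>0$ if the following conditions hold.
\begin{enumerate}
\item Near each $p\in X$, the set $X$ is one of the following:
\begin{enumerate}
\item a smooth embedded surface;
\item the union of three smooth surfaces with boundary, which meet exactly
along a common boundary curve through $p$ and have distinct conormals there;
\item the image of a neighborhood of $0$ in a tetrahedral cone
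$T\subset T_p\Sp^3$ under a homeomorphism $\Psi$ with $\Psi(0)=p$. On each
closed sector, $\Psi$ is $C^{1,\alpha}$ for some $\alpha>0$, and $\ud\Psi_0$
is the inclusion.
\end{enumerate}
The components of the sets of points of these three types are the
\emph{faces}, \emph{edges} and \emph{vertices}.
\item Each face is minimal in $\Sp^3$ and lies between two different chambers
$\Omega_i$ and $\Omega_j$. Its tension is $\sigma_{ij}$.
\item Along each edge, the tensions $\sigma_a$ and the outer unit conormals
$\mu_a$ of the three faces satisfy
\begin{equation}\label{eq:balance}
 \sigma_1\mu_1+\sigma_2\mu_2+\sigma_3\mu_3=0.
\end{equation}
\end{enumerate}
The tensions are \emph{Euclidean} if there are points $q_1,\dots,q_m$ in some
Euclidean space such that $|q_i-q_j|=\sigma_{ij}$ whenever $\Omega_i$ and
$\Omega_j$ share a face.
\end{defn}

Equal tensions are Euclidean, as the vertices of a regular simplex show.

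Let $N$ be a unit normal of a face and $A$ its second fundamental form in
$\Sp^3$. A \emph{section} $\varphi$ is a function on each face that changes
sign with $N$, so that $\varphi N$ is a normal field. Along an edge we always
take $N_a=J\mu_a$, where $J$ is a quarter-turn of the normal plane of the edge
in $\Sp^3$. A section is \emph{admissible} if, along every edge,
\begin{equation}\label{eq:admissible}
 \sigma_1\varphi_1+\sigma_2\varphi_2+\sigma_3\varphi_3=0.
\end{equation}
This says that the $\varphi_a$ are the normal components of a single vector.
If $\kappa$ is the curvature vector of the edge in $\Sp^3$, then
$k_a:=-\kappa\cdot\mu_a$ is its geodesic curvature in the $a$-th face. The
\emph{Jacobi form} of the link is
\begin{equation}\label{eq:jacobi}
 \IF(\varphi):=\int_X\bigl(|\nabla\varphi|^2-|A|^2\varphi^2\bigr)
 +\int_\Gamma k\varphi^2 .
\end{equation}
Here $\int_X$ and $\int_\Gamma$ denote the sums, weighted by the tensions, of
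the integrals over the faces and over their boundaries. The cone $\bC$ is
\emph{stable} if
\begin{equation}\label{eq:stable}
 \mathcal Q(f):=\int_0^\infty\Bigl(r^2\int_X(\partial_rf)^2
 +\IF\bigl(f(r,\cdot)\bigr)\Bigr)\ud r\geq0
\end{equation}
for every smooth family of admissible sections $f(r,\cdot)$ that vanishes near
the vertices and for $r$ outside a compact subset of $(0,\infty)$. The form
$\mathcal Q$ is the second variation of weighted area in polar coordinates;
see the proof of Lemma~\ref{lem:minimizing}.

For distinct points $p_1,\dots,p_m\in\R^4$, put
\[
 \bC(p_1,\dots,p_m):=\bigl\{y\in\R^4:\ \max_i\,p_i\cdot y
 \text{ is attained by at least two indices}\bigr\}.
\]
We call this a \emph{simplex cone} if the points are affinely independent.

\begin{thm}[Flatness]\label{thm:main}
Let $\bC\subset\R^4$ be a stable Plateau cone with Euclidean tensions and
$m\leq5$ chambers. Then $\bC$ is a simplex cone $\bC(p_1,\dots,p_m)$ with
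$|p_i-p_j|=\sigma_{ij}$ for all $i\neq j$.
\end{thm}

No assumption is made on the density of the cone or on the number and topology
of its faces. By a \emph{minimizing conical partition} we mean a partition of
$\R^4$ into finitely many cones, called phases, that minimizes total interface
area under compactly supported changes. Blow-ups of minimizing clusters are of
this type. The interface is the closure of the union of the reduced boundaries
of the phases.

\begin{cor}\label{cor:minimizing}
Let $\bC\neq\emptyset$ be the interface of a minimizing conical partition of
$\R^4$. If $\R^4\setminus\bC$ has at most five components, then $\bC$ is
congruent to $\R^3$, $\bY\times\R^2$, $\bT\times\R$, or the cone over the
two-skeleton of the regular four-simplex.
\end{cor}

All four cones are minimizing \cite{LM94}. The bound on $m$ in
Theorem~\ref{thm:main} cannot be raised.

\begin{thm}[Sharpness]\label{thm:sharp}
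There is a stable Plateau cone in $\R^4$ with Euclidean tensions and six
chambers whose faces are not all flat.
\end{thm}

\begin{rem}
These results do not complete the list of minimizing cones in $\R^4$. The
example in Theorem~\ref{thm:sharp} has two different tensions, and we make no
claim about equal tensions when $m\geq6$. Moreover, chambers are connected
components, and one phase might occupy several of them. Hence
Corollary~\ref{cor:minimizing} is not by itself a regularity theorem for
clusters with five phases.
\end{rem}

\subsection{Proof strategy}

Stability and the Hardy inequality give
\[
 \IF(\varphi)+\frac14\int_X\varphi^2\geq0 .
\]
One cannot contradict this by producing a direction in which $\IF$ is only
slightly negative. We therefore use it to bound the number of nonpositive
directions of $\IF$.

The locally constant admissible sections, which we call cycles, form a space
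$\cZ$ of dimension $m-1$. Translations of $\R^4$ give sections in the kernel of
$\IF$. If some face is curved, these span a space of dimension four, and a
suitable cycle adds a negative direction. For $m\leq5$ we obtain a section
$c\perp\cZ$ with $\IF(c)\leq0$ and $\int_Xc^2=1$.

Orthogonality to $\cZ$ allows us to solve $\dv\omega=-c$ with a gradient field
$\omega$ that is compatible with the junctions. Let $x\in\R^4$ be the position
vector. The four coordinates of any linear combination of $cx$ and $\omega$
are admissible, and the sum of their Jacobi forms depends on the curvature only
through $\IF(c)$. We apply this construction first to $c$, and then to the
coordinates of $\omega-cx/6$. The two applications give
\[
 \int_X|\omega|^2\geq\frac{28}{9}
 \quad\text{and}\quad
 \int_X|\omega|^2\leq\frac{385}{124},
\]
which is impossible.

Testing the second variation with the coordinates of a tangent field is an
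idea of Ros \cite{Ros06}, who used harmonic one-forms. Savo \cite{Sav10} used
eigenforms in the same way. Piecewise constant normal fields and dimension
counts are central to the work of Milman--Neeman \cite{MN22} on Gaussian
clusters with at most $n+1$ cells in $\R^n$. The new step here is the
positivity statement in Proposition~\ref{prop:positive}.

\subsection{Organization of this paper}

Section~\ref{sec:jacobi} derives the stability inequality on the link and finds
the five nonpositive directions. Section~\ref{sec:poisson} treats the Poisson
equation on the link, including a gradient estimate at the vertices.
Section~\ref{sec:positive} proves positivity orthogonally to the cycles.
Theorem~\ref{thm:main} and Corollary~\ref{cor:minimizing} are deduced in
Section~\ref{sec:count}, and Theorem~\ref{thm:sharp} is proved in
Section~\ref{sec:example}.

\subsection{Notation and conventions}

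\begin{itemize}
\item We write $\langle\varphi,\psi\rangle:=\int_X\varphi\psi$, and
$\|\cdot\|$ for the associated norm, also for vector fields. The bilinear form
of $\IF$ is $\IF(\cdot,\cdot)$. For an $\R^d$-valued section we put
$\IF(V):=\sum_\ell\IF(V_\ell)$.
\item The operators $\nabla$, $\dv$, $\curl$ and $\Delta=\dv\nabla$ are
intrinsic to the faces. The Euclidean derivative is $D$, and $\tau$ is a unit
tangent of an edge.
\item The space $\cD$ consists of the admissible sections that are smooth on
each face up to the edges, with no condition at the vertices. The subspace
$\cD_0$ consists of those that vanish near the vertices. The space $\cH$
consists of the sections that are $H^1$ on each face and satisfy
\eqref{eq:admissible} in the sense of traces.
\item Tangent fields on the faces also change sign with $N$. A tangent field
$\omega$ is \emph{admissible} if its four Euclidean coordinates belong to
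$\cD$. Up to a factor, \eqref{eq:balance} is the only linear relation among
the $\mu_a$. Thus the condition along an edge is
\begin{equation}\label{eq:admissible-field}
 \sum_a\sigma_a\,\omega_a\cdot\tau=0,\qquad
 \omega_1\cdot\mu_1=\omega_2\cdot\mu_2=\omega_3\cdot\mu_3 .
\end{equation}
\item Let $\rho$ be the distance to the finite set of vertices. For large $j$
we fix smooth functions $\chi_j:\Sp^3\to[0,1]$ with $\chi_j=0$ for
$\rho\leq e^{-2j}$, $\chi_j=1$ for $\rho\geq e^{-j}$, and
$|\nabla\chi_j|\leq2/(j\rho)$. If there are no vertices, then $\chi_j=1$.
Summation over dyadic annuli shows that, for $g\geq0$,
\begin{equation}\label{eq:cutoff}
 \int_{X\cap\{\rho<r\}}g\leq Cr^2\ \text{ for all small }r
 \quad\Longrightarrow\quad
 \int_Xg\,|\nabla\chi_j|^2\to0 .
\end{equation}
In particular, $\|\nabla\chi_j\|\to0$.
\end{itemize}

\section{The Jacobi form of the link}\label{sec:jacobi}

We relate Definition~\ref{def:plateau} to minimizing partitions, pass from the
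cone to its link, and collect the directions in which $\IF$ is nonpositive.

\subsection{Stability of the cone and of its link}

The first lemma is standard. We include the computation in order to fix the
sign of the edge term.

\begin{lem}\label{lem:minimizing}
The interface $\bC\neq\emptyset$ of a minimizing conical partition of $\R^4$
is a stable Plateau cone with all tensions equal to $1$.
\end{lem}

\begin{proof}
We quote the regularity theory and then compute the second variation.

\smallskip\noindent\textit{Local structure.}
Every tangent cone at a point $p\neq0$ of $\bC$ splits off a line. By Taylor's
classification it is a hyperplane, $\bY\times\R^2$ or $\bT\times\R$. Near such
a point, a minimizing interface is the image of its tangent cone under a
$C^{1,\alpha}$ diffeomorphism \cite[Theorem~1.3 and Section~3]{CES22}. The
sheets are smooth up to the triple junctions \cite[Theorem~5.1]{KNS78}.
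Projecting a slice transverse to the ray through $p$ radially onto $\Sp^3$
gives condition (1) of Definition~\ref{def:plateau}. Each face lies between
different phases, and the first variation vanishes. This gives (2) and (3).

\smallskip\noindent\textit{Second variation.}
Let $Y$ be a smooth field on $\R^4$, compactly supported away from the closed
rays over the vertices, and normal to the cones over the edges. On the cone
$\Sigma$ over a face, with second fundamental form $B$, write $Y=fN+Z$ with
$Z$ tangent. The second derivative at $t=0$ of the area element of
$(\mathrm{id}+tY)(\Sigma)$ is
\begin{multline*}
 (\dv Z)^2+|\nabla f+BZ|^2-\tr\bigl((\nabla Z-fB)^2\bigr)\\
 =|\nabla f|^2-|B|^2f^2+\dv\bigl((\dv Z)Z-\nabla_ZZ+2fBZ\bigr),
\end{multline*}
by the Gauss and Codazzi equations. The mean curvature vector of
$\partial\Sigma$ is $H=\kappa/r$, and $B(\mu,\mu)=-H\cdot N$. On
$\partial\Sigma$ we have $Z=g\mu$ for a function $g$. The flux of the last term
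is therefore
\[
 -g^2H\cdot\mu-2fg\,H\cdot N
 =\frac kr f^2+|Y|^2H\cdot\mu-2(Y\cdot\mu)(Y\cdot H).
\]
The last two terms are linear in $\mu$ and cancel by \eqref{eq:balance}. Hence
the second variation equals $\mathcal Q(Y\cdot N)$, and it is nonnegative.

Given $f$ as in \eqref{eq:stable}, condition \eqref{eq:admissible} lets us
choose $Y$ as above with $Y\cdot N=f$ over the edges. The difference
$f-Y\cdot N$ is an $H^1$ limit of smooth functions supported in the interiors
of the sheets. These are again normal components of smooth fields. Thus
$\mathcal Q(f)\geq0$.
\end{proof}

From now until the end of Section~\ref{sec:count}, $X$ is the link of a stable
Plateau cone. Stability will be used only through the following consequence,
which is obtained as in \cite{Sim68}.

\begin{lem}\label{lem:link}
For every $\varphi\in\cD_0$,
\begin{equation}\label{eq:link}
 \IF(\varphi)+\frac14\|\varphi\|^2\geq0 .
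\end{equation}
\end{lem}

\begin{proof}
Take $f=r^{-1/2}\eta(\varepsilon\log r)\varphi$ with $\eta\in C_c^\infty(\R)$
and $\int\eta^2=1$. Then
\[
 \varepsilon\,\mathcal Q(f)=\IF(\varphi)
 +\Bigl(\frac14+\varepsilon^2\int(\eta')^2\Bigr)\|\varphi\|^2 .
\]
Let $\varepsilon\to0$.
\end{proof}

\subsection{Cycles and translations}

A \emph{cycle} is an admissible section that is constant on each face. Let
$\cZ$ be the space of cycles, and let $N_{ij}$ be the unit normal pointing from
$\Omega_i$ into $\Omega_j$.

\begin{lem}\label{lem:cycles}
The cycles are the sections whose value with respect to $N_{ij}$ is
$(a_j-a_i)/\sigma_{ij}$, for some $a_1,\dots,a_m\in\R$. In particular,
$\dim\cZ=m-1$.
\end{lem}

\begin{proof}
Around an edge, the normals $J\mu_a$ are $N_{ij}$, $N_{jl}$, $N_{li}$ for three
chambers $\Omega_i,\Omega_j,\Omega_l$. Hence these sections are admissible.
Conversely, let $z\in\cZ$. Along a generic path in $\Sp^3$, add the values of
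$\sigma z$ at the faces crossed, with the normal pointing in the direction of
travel. By \eqref{eq:admissible}, the sum vanishes for a small loop around an
edge. The complement of the vertices is simply connected, so the sum depends
only on the endpoints. This defines the $a_i$, uniquely up to a common
constant.
\end{proof}

Translations of the cone give a second family of admissible sections.

\begin{lem}\label{lem:translations}
For $v\in\R^4$, the section $n_v:=N\cdot v$ belongs to $\cD$, and
$\IF(n_v,\psi)=0$ for all $\psi\in\cD_0$.
\end{lem}

\begin{proof}
Applying $J$ to \eqref{eq:balance} gives admissibility. On a minimal surface of
$\Sp^3$ one has $\Delta N+|A|^2N=0$. It remains to check the edge term.

The angles between the $\mu_a$ are determined by the tensions, so they are
constant along an edge. Hence $b:=A_a(\tau,\mu_a)=D_\tau\mu_a\cdot J\mu_a$ does
not depend on $a$. By minimality, $A_a(\mu_a,\mu_a)=-\kappa\cdot N_a$.
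Therefore
\[
 D_{\mu_a}N_a+k_aN_a
 =-b\tau+(\kappa\cdot N_a)\mu_a-(\kappa\cdot\mu_a)N_a=-b\tau-J\kappa .
\]
This is independent of $a$. After integration by parts, the edge term of
$\IF(n_v,\psi)$ vanishes by \eqref{eq:admissible}.
\end{proof}

The next lemma is the only place where the tensions need to be Euclidean.

\begin{lem}\label{lem:five}
Suppose that the tensions are Euclidean and that $A\not\equiv0$. Then there is
a five-dimensional space $\mathcal E\subset\cD$ of bounded sections such that
\[
 \liminf_{j\to\infty}\IF(\chi_jc)\leq0\quad\text{for every }c\in\mathcal E .
\]
\end{lem}

\begin{proof}
We add one cycle to the four translations.

\smallskip\noindent\textit{A negative cycle.}
Let $q_1,\dots,q_m$ be as in Definition~\ref{def:plateau}. The vector-valued
cycle $\mathbf z$ with values $(q_j-q_i)/\sigma_{ij}$ has length one on every
face. Moreover, $\sum_a\sigma_ak_a=0$ by \eqref{eq:balance}. Hence
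\[
 \IF(\chi_j\mathbf z)=\|\nabla\chi_j\|^2-\int_X|A|^2\chi_j^2 .
\]
By \eqref{eq:link} and Fatou's lemma, $A\in L^2(X)$. It follows that
$\IF(\chi_j\mathbf z)\to-\|A\|^2<0$. Some coordinate $z\in\cZ$ of $\mathbf z$
therefore satisfies
\begin{equation}\label{eq:negative}
 \liminf_{j\to\infty}\IF(\chi_jz)<0 .
\end{equation}

\smallskip\noindent\textit{The mixed terms.}
Let $\varphi$ be $n_v$ or $z$. Since $\IF(n_v,\chi_j^2\varphi)=0$, the product
rule gives
\[
 \IF(\chi_jn_v,\chi_j\varphi)
 =\int_X\Bigl(n_v\varphi|\nabla\chi_j|^2
 +\chi_j\nabla\chi_j\cdot(n_v\nabla\varphi-\varphi\nabla n_v)\Bigr).
\]
This tends to zero, because $|\nabla n_v|\leq|A||v|$ is square integrable. For
$s\in\R$ we obtain
\begin{equation}\label{eq:mixed}
 \IF\bigl(\chi_j(n_v+sz)\bigr)=s^2\,\IF(\chi_jz)+o(1).
\end{equation}
Put $\mathcal E:=\{n_v+sz:v\in\R^4,\ s\in\R\}$.

\smallskip\noindent\textit{Independence.}
Suppose that $n_v+sz=0$. Then $s=0$ by \eqref{eq:negative} and
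\eqref{eq:mixed}. Differentiating $N\cdot v=0$ gives $Av^\top=0$, where
$v^\top$ is the component of $v$ tangent to the face. A nonzero traceless
symmetric endomorphism of a plane is invertible. On the open set $\{A\neq0\}$
we thus have $v^\top=0$, and so $v=(v\cdot x)x$. This forces $v=0$.
\end{proof}

\section{The Poisson equation on the link}\label{sec:poisson}

Our test fields will be gradients of solutions of a Poisson equation. We show
that such gradients are admissible and can be cut off at the vertices.

\subsection{A Wirtinger inequality}

Let $T$ be the tetrahedral cone at a vertex of $X$. Its intersection $G$ with
the unit sphere consists of six great-circle arcs of length less than $\pi$,
joining four nodes. The arcs inherit the tensions, and \eqref{eq:balance} holds
at the nodes by continuity. Admissible sections, cycles and weighted integrals
on $G$ are defined as on $X$. The first step of the following proof is a
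special case of the spectral form of Minkowski's quadratic inequality; compare
\cite{SvH22}.

\begin{lem}\label{lem:wirtinger}
If $w$ is an admissible $H^1$ section on $G$, orthogonal to the cycles of $G$,
then $\int_Gw^2\leq\int_G(w')^2$.
\end{lem}

\begin{proof}
We prove the inequality for continuous functions and then differentiate.

\smallskip\noindent\textit{Continuous functions.}
Consider $q(\psi):=\int_G\bigl((\psi')^2-\psi^2\bigr)$ on continuous $H^1$
functions. Since the arcs are shorter than $\pi$, we have $q\geq0$ on functions
that vanish at the four nodes. By \eqref{eq:balance}, restrictions of linear
functions lie in the kernel of $q$. Their values at the nodes form a
three-dimensional space. Hence $q\geq0$ on a subspace of codimension one. The
Laplacian on $G$ thus has at most one eigenvalue below $1$, and this is the
eigenvalue $0$ of the constants. Therefore $\int_G\psi^2\leq\int_G(\psi')^2$
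whenever $\int_G\psi=0$.

\smallskip\noindent\textit{Sections.}
A quarter-turn in the unit sphere identifies sections on $G$ with one-forms.
Every oriented simple loop of $G$ carries a cycle, equal to $1/\sigma$ on the
arcs of the loop and to $0$ elsewhere. So the unweighted integral of $w$ along
every loop vanishes, and $w=\psi'$ for a continuous $\psi$ with
$\int_G\psi=0$. By admissibility, integration by parts produces no terms at the
nodes. Hence
\[
 \int_Gw^2=-\int_G\psi\,w'
 \leq\Bigl(\int_Gw^2\Bigr)^{1/2}\Bigl(\int_G(w')^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Admissible gradients}

We now solve the equation and apply Lemma~\ref{lem:wirtinger} at each vertex.

\begin{lem}\label{lem:poisson}
Let $c\in\cD$ be bounded and let $\lambda\geq0$. If $\lambda=0$, assume that
$c\perp\cZ$. Then there is $u\in\cH$ such that
\begin{equation}\label{eq:weak}
 \int_X(\nabla u\cdot\nabla\psi+\lambda u\psi)=\int_Xc\psi
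 \quad\text{for all }\psi\in\cH .
\end{equation}
The field $\nabla u$ is admissible, and in $L^2(X)$,
\begin{equation}\label{eq:limits}
 \dv(\chi_j\nabla u)\to\lambda u-c,\qquad \curl(\chi_j\nabla u)\to0 .
\end{equation}
\end{lem}

\begin{proof}
The main point is a quadratic bound for the energy of $u$ near a vertex.

\smallskip\noindent\emph{Step 1: existence and edge conditions.}
The faces are Lipschitz domains, so $\cH$ embeds compactly in $L^2$ and
continuously in $L^4$. The kernel of the Dirichlet form on $\cH$ is $\cZ$.
Existence follows from the Lax--Milgram theorem, applied on
$\cH\cap\cZ^\perp$ when $\lambda=0$.

Near a point of an edge, choose boundary coordinates on the three faces with a
common coordinate along the edge. Condition \eqref{eq:admissible} is invariant
under translation in that coordinate. Tangential difference quotients and the
equation $\Delta u=\lambda u-c$ then show that $u$ is smooth up to the edge.
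The natural boundary condition in \eqref{eq:weak} says that
$\sum_a\sigma_a\psi_a\,\partial_{\mu_a}u_a=0$ whenever
$\sum_a\sigma_a\psi_a=0$. So the three conormal derivatives agree.
Differentiating \eqref{eq:admissible} along the edge gives the other condition
in \eqref{eq:admissible-field}.

\smallskip\noindent\emph{Step 2: the energy near a vertex.}
Pull the equation back to $T$ by $\Psi$. We may assume that $\alpha\leq1/2$.
For admissible $\psi$ supported near $0$, the equation becomes
\[
 \int_T\mathsf a\nabla u\cdot\nabla\psi=\int_Tf\psi,\qquad
 |\mathsf a(y)-\mathrm{Id}|\leq C|y|^\alpha,\qquad f\in L^4 .
\]
Put $T_r:=T\cap B_r$, $G_r:=T\cap\partial B_r$ and
$E(r):=\int_{T_r}|\nabla u|^2$. For almost every small $r$, the trace of $u$ on
$G_r$ is $H^1$. Let $z$ be its projection onto the cycles of $G_r$, extended as
a constant on each sector, and set $w:=u-z$. Lemma~\ref{lem:wirtinger} bounds
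$\int_{G_r}w^2$ by $r^2$ times the tangential part of
$E'(r)=\int_{G_r}|\nabla u|^2$. Consequently,
\[
 \int_{G_r}|w||\partial_ru|\leq\frac r2E'(r),\qquad
 \int_{G_r}|w||\nabla u|\leq rE'(r).
\]
Integration of $\dv(w^2y)$ over the sectors also gives
\[
 \int_{T_r}w^2\leq r\int_{G_r}w^2+r^2E(r)\leq r^2\bigl(rE'(r)+E(r)\bigr).
\]
Test the equation with $w$ times radial cutoffs that tend to the indicator
function of $T_r$. Since $\|f\|_{L^2(T_r)}\leq Cr^{1/2}$, for almost every $r$
we obtain
\[
 (1-Cr^\alpha)E\leq(1+Cr^\alpha)\frac r2E'+Cr^{3/2}(rE'+E)^{1/2}.
\]
The last term is at most $r^\alpha(rE'+E)+Cr^{5/2}$. Hence, for small $r$,
\[
 E'\geq\Bigl(\frac2r-C_1r^{\alpha-1}\Bigr)E-Cr^{3/2},
 \qquad\text{so}\qquad
 \bigl(e^{C_1r^\alpha/\alpha}r^{-2}E\bigr)'\geq-Cr^{-1/2}.
\]
Integration from $r$ to a fixed radius yields $E(r)\leq Cr^2$. By
\eqref{eq:cutoff}, $|\nabla\chi_j||\nabla u|\to0$ in $L^2(X)$. This proves
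\eqref{eq:limits}.
\end{proof}

\section{Positivity orthogonally to the cycles}\label{sec:positive}

The following proposition is the core of the paper. It holds for any tensions
and any number of chambers.

\begin{prop}[Positivity]\label{prop:positive}
Let $X$ be the link of a stable Plateau cone in $\R^4$. If $c\in\cD$ is
bounded, nonzero and orthogonal to $\cZ$, then
\[
 \liminf_{j\to\infty}\IF(\chi_jc)>0 .
\]
\end{prop}

\subsection{The Jacobi form of a field tangent to the cone}

We begin with an identity in which the edge terms involving the tangent field
cancel.

\begin{lem}\label{lem:identity}
Let $c\in\cD_0$, and let $\omega$ be an admissible tangent field that vanishes
near the vertices. Then
\begin{equation}\label{eq:identity}
 \IF(cx+\omega)=\IF(c)+2\|c\|^2+4\langle c,\dv\omega\rangle
 +\|\dv\omega\|^2+\|\curl\omega\|^2 .
\end{equation}
\end{lem}

\begin{proof}
We compute on each face and then add the three contributions along each edge.

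\smallskip\noindent\textit{The faces.}
Put $V:=cx+\omega$. For a tangent vector $e$,
\[
 D_eV=(\nabla_ec-\omega\cdot e)\,x+(ce+\nabla_e\omega)+A(e,\omega)N .
\]
Since the face is a minimal surface, $|A\omega|^2=\frac12|A|^2|\omega|^2$, and
the Gauss curvature is $K=1-\frac12|A|^2$. Hence
\begin{align*}
 |DV|^2-|A|^2|V|^2
 ={}&|\nabla c|^2-|A|^2c^2+2c^2+4c\dv\omega-2\dv(c\omega)\\
 &+|\nabla\omega|^2+K|\omega|^2 .
\end{align*}
The Bochner formula reads
\[
 |\nabla\omega|^2+K|\omega|^2=(\dv\omega)^2+(\curl\omega)^2
 +\dv\bigl(\nabla_\omega\omega-(\dv\omega)\omega\bigr).
\]

\smallskip\noindent\textit{The edges.}
Write $\omega=a\tau+b\mu$ along an edge, and denote $\partial_\tau$ by a prime.
From $\nabla_\tau\tau=-k\mu$ and $\nabla_\tau\mu=k\tau$ we get
\[
 \bigl(\nabla_\omega\omega-(\dv\omega)\omega\bigr)\cdot\mu
 =a\,\nabla_\tau\omega\cdot\mu-b\,\nabla_\tau\omega\cdot\tau
 =ab'-ba'-k|\omega|^2 .
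\]
Add the flux $-2cb$ and the term $k|V|^2=kc^2+k|\omega|^2$ of
\eqref{eq:jacobi}. The total edge integrand of one face is
\[
 kc^2+(ab'-ba'-2cb).
\]
By \eqref{eq:admissible} and \eqref{eq:admissible-field}, $b$ is the same on
the three faces, while the weighted sums of $a$ and of $c$ vanish. So the
bracket contributes nothing. The term $kc^2$ is the edge term of $\IF(c)$.
\end{proof}

\subsection{An improved stability inequality}

We say that a tangent field $\xi\in L^2$ has \emph{weak divergence}
$\dv\xi\in L^2$ if
\[
 \int_X\xi\cdot\nabla\psi=-\int_X\psi\dv\xi\quad\text{for all }\psi\in\cH .
\]
The next lemma improves \eqref{eq:link} for sections that are close to the
divergence of a small field.

\begin{lem}\label{lem:improved}
For every $\varphi\in\cD_0$ and every $\xi$ with weak divergence in $L^2$,
\begin{equation}\label{eq:improved}
 \IF(\varphi)\geq\frac74\|\varphi\|^2-\|\xi\|^2-4\|\varphi-\dv\xi\|^2 .
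\end{equation}
\end{lem}

\begin{proof}
We apply \eqref{eq:link} to a field whose radial part is $\varphi$. Let $u$
solve \eqref{eq:weak} with $c=\varphi$ and $\lambda=1/4$, and put
\[
 R:=\|\nabla u\|^2+\frac14\|u\|^2=\langle\varphi,u\rangle .
\]
Sum \eqref{eq:link} over the four coordinates of $\varphi x+2\chi_j\nabla u$,
use \eqref{eq:identity}, and let $j\to\infty$. By \eqref{eq:limits},
\begin{align*}
 0&\leq\IF(\varphi)+\frac94\|\varphi\|^2
 +8\Bigl\langle\varphi,\frac u4-\varphi\Bigr\rangle
 +4\Bigl\|\frac u4-\varphi\Bigr\|^2+\|\nabla u\|^2\\
 &=\IF(\varphi)-\frac74\|\varphi\|^2+R .
\end{align*}
On the other hand, the Cauchy--Schwarz inequality gives
\[
 R=-\int_X\xi\cdot\nabla u+\langle\varphi-\dv\xi,u\rangle
 \leq\bigl(\|\xi\|^2+4\|\varphi-\dv\xi\|^2\bigr)^{1/2}R^{1/2}.
\]
Together these prove \eqref{eq:improved}.
\end{proof}

\subsection{Two bounds for the primitive}

We now use Lemma~\ref{lem:improved} twice.

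\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Suppose that the conclusion fails. Normalize $\|c\|=1$, and pass to a
subsequence along which
\begin{equation}\label{eq:assumption}
 \IF(\chi_jc)\leq o(1).
\end{equation}
Let $u$ solve \eqref{eq:weak} with $\lambda=0$, and put
\[
 \omega:=\nabla u,\qquad s:=\|\omega\|^2 .
\]
The field $\omega$ is admissible and has weak divergence $-c$.

\smallskip\noindent\emph{Step 1: a lower bound for $s$.}
Apply \eqref{eq:improved} with $\varphi=\chi_jc$ and $\xi=-\frac9{16}\omega$.
In the limit,
\[
 0\geq\frac74-\frac{81}{256}s-4\Bigl(\frac7{16}\Bigr)^2
 =\frac{63}{64}-\frac{81}{256}s .
\]
Therefore
\begin{equation}\label{eq:lower}
 s\geq\frac{28}9 .
\end{equation}

\smallskip\noindent\emph{Step 2: an upper bound for $s$.}
Put $V:=\omega-\frac16cx$. By \eqref{eq:identity}, \eqref{eq:limits} and
\eqref{eq:assumption},
\begin{equation}\label{eq:V-upper}
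 \IF(\chi_jV)=\frac1{36}\IF(\chi_jc)+\frac2{36}+\frac46+1+o(1)
 \leq\frac{31}{18}+o(1).
\end{equation}
Multiplication by a coordinate function $x_\ell$ preserves $\cH$. Testing
\eqref{eq:weak} with $x_\ell\psi$ shows that $x_\ell\omega$ has weak divergence
$\omega_\ell-cx_\ell$. We apply \eqref{eq:improved} with
\[
 \varphi=\chi_jV_\ell,\qquad \xi_\ell=\frac23x_\ell\,\omega,\qquad
 V_\ell-\dv\xi_\ell=\frac13\omega_\ell+\frac12cx_\ell,
\]
and sum over $\ell=1,\dots,4$. Since $|x|=1$ and $x\cdot\omega=0$,
\begin{equation}\label{eq:V-lower}
 \liminf_{j\to\infty}\IF(\chi_jV)
 \geq\frac74\Bigl(s+\frac1{36}\Bigr)-\frac49s-4\Bigl(\frac s9+\frac14\Bigr)
 =\frac{31}{36}s-\frac{137}{144}.
\end{equation}
Comparison of \eqref{eq:V-upper} and \eqref{eq:V-lower} gives
$124s\leq248+137$, that is,
\begin{equation}\label{eq:upper}
 s\leq\frac{385}{124}.
\end{equation}
But $385\cdot9=3465<3472=28\cdot124$, so \eqref{eq:upper} contradicts
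\eqref{eq:lower}.
\end{proof}

\section{Flatness and classification}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We exclude curved faces by counting dimensions, and then identify the flat
cone.

\smallskip\noindent\textit{Flatness.}
Suppose that $A\not\equiv0$, and let $\mathcal E$ be the space from
Lemma~\ref{lem:five}. By Lemma~\ref{lem:cycles},
\[
 \dim\cZ=m-1\leq4<\dim\mathcal E .
\]
So $\mathcal E$ contains a nonzero section orthogonal to $\cZ$. This
contradicts Proposition~\ref{prop:positive}. Hence $A\equiv0$.

\smallskip\noindent\textit{The dual polytope.}
The normal $N$ is now an $\R^4$-valued cycle. By Lemma~\ref{lem:cycles} there
are $p_1,\dots,p_m\in\R^4$ such that
\begin{equation}\label{eq:dual}
 \sigma_{ij}N_{ij}=p_j-p_i
 \quad\text{on every face between }\Omega_i\text{ and }\Omega_j .
\end{equation}
Define $h(y):=p_i\cdot y$ on the cone over $\Omega_i$. Since $N\cdot x=0$, this
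function extends continuously to $\R^4$. Along a generic line it is piecewise
linear, and by \eqref{eq:dual} its slope increases at each crossing of $\bC$.
Thus $h$ is convex, and $h(y)=\max_ip_i\cdot y$. The set where $h$ is not
locally linear is exactly $\bC$. It follows that the $p_i$ are the distinct
vertices of a convex polytope $P$, that the chambers are the links of the
interiors of their normal cones, and that $\bC=\bC(p_1,\dots,p_m)$. Two
chambers share a face exactly when the corresponding vertices span an edge
of $P$.

If $\dim P=4$, then $m=5$ and $P$ is a simplex. If $\dim P\leq3$, a unit vector
orthogonal to all the differences $p_i-p_j$ lies in the closure of every
chamber. The local models in Definition~\ref{def:plateau} then show that
$m\leq4$ and that any two chambers share a face. Again $P$ is a simplex. In
both cases \eqref{eq:dual} gives $|p_i-p_j|=\sigma_{ij}$ for all $i\neq j$.
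\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimizing}]
By Lemma~\ref{lem:minimizing} and Theorem~\ref{thm:main}, $\bC$ is the cone
dual to a regular simplex with $m\in\{2,3,4,5\}$ vertices. These are the four
cones in the statement.
\end{proof}

\section{A curved stable cone with six chambers}\label{sec:example}

We start from a flat cone with six pairwise adjacent chambers. We then change
its tensions so that they can be realized in $\R^5$ but not in $\R^4$.

Let $e_1,e_2,e_3\in\R^2$ be unit vectors with sum zero. In
$\R^4=\R^2\times\R^2$, with points $(y,y')$, put
\[
 p_i:=(e_i,0),\qquad p_{3+i}:=(0,e_i)\qquad(i=1,2,3).
\]
The convex hull of these points is a simplicial polytope in which every pair
of vertices spans an edge. Hence $\bC(p_1,\dots,p_6)$ is a Plateau cone. Its
tensions are $\sqrt3$ within each of the two triples and $\sqrt2$ between them.
Let $X_0$ be its link. The reflection group $W=S_3\times S_3$ preserves $X_0$
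and permutes nine copies of
\[
 U:=\bigl\{(y,y')\in\Sp^3:\ y\cdot e_1\geq y\cdot e_i,\
 y'\cdot e_1\geq y'\cdot e_i\ \text{ for }i=2,3\bigr\}.
\]
The face between $\Omega_1$ and $\Omega_4$ is the convex geodesic square
\[
 F:=U\cap\{y\cdot e_1=y'\cdot e_1\}.
\]
Its sides lie in the four walls of $U$, and its angles equal
$\theta=\arccos(-3/5)<\pi$.

Fix $0<\alpha<\pi/\theta-1$, and let $\rho$ be the distance to the corners of
$F$. For a tensor $g$ on $F$ or on one of its sides, put
\[
 |g|_*:=\sup_p\Bigl(\rho(p)^{1-\alpha}|g(p)|
 +\rho(p)\,[g]_{\alpha;B_{\rho(p)/2}(p)}\Bigr).
\]
Let $\mathcal X$ be the Banach space of $u\in C^{1,\alpha}(F)$ with
$|\nabla^2u|_*<\infty$. Let $\mathcal Y$ be the Banach space of pairs $(f,g)$
such that $|f|_*<\infty$ on $F$, while $g$ is $C^\alpha$ with $|g'|_*<\infty$
on each side separately.

\begin{lem}\label{lem:linear}
The map $L:\mathcal X\to\mathcal Y$, $Lw:=(\Delta w+2w,\partial_\mu w)$, is an
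isomorphism.
\end{lem}

\begin{proof}
The first positive exponent of the Neumann problem at a corner is
$\pi/\theta>1+\alpha$. In this range, the Schauder theory for polygonal domains
states that $L$ is Fredholm of index zero \cite{MP78}; see also
\cite[Chapter~6]{Gri85}. Suppose that $Lw=0$, and integrate the Bochner
formula. The sides are geodesics, and $\rho|\nabla w||\nabla^2w|\to0$ at the
corners, so there is no boundary term. We obtain
\[
 \int_F|\nabla^2w|^2=\int_F\bigl((\Delta w)^2-|\nabla w|^2\bigr)=2\int_Fw^2,
 \qquad\text{hence}\qquad \int_F|\nabla^2w+w\,\mathrm{Id}|^2=0 .
\]
Thus $w=v\cdot x$ for a vector $v$ in the linear span of $F$. This vector is
orthogonal to the conormals of all four sides, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We keep the tension $\sqrt3$ within the triples, and use a tension $t>\sqrt2$,
close to $\sqrt2$, between them. These tensions are Euclidean. They are
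realized by the affinely independent points
\begin{equation}\label{eq:six-points}
 (p_i,0),\qquad\bigl(p_{3+i},\sqrt{t^2-2}\bigr)\qquad(i=1,2,3)
\end{equation}
of $\R^5$.

\smallskip\noindent\emph{Step 1: one curved face.}
The flow $\Phi_s(y,y'):=(e^sy,e^{-s}y')/|(e^sy,e^{-s}y')|$ preserves the walls
of $U$. Its normal speed $\beta$ on $F$ is smooth and positive. For small
$u\in\mathcal X$, put $F_u:=\{\Phi_{u(p)}(p):p\in F\}$. We require that $F_u$
be minimal and that, on the respective walls,
\begin{equation}\label{eq:angle}
 N_{14}\cdot\frac{p_i-p_1}{\sqrt3}=\frac{\sqrt3}{2t},\qquad
 N_{41}\cdot\frac{p_{3+i}-p_4}{\sqrt3}=\frac{\sqrt3}{2t}\qquad(i=2,3).
\end{equation}
These equations are given by a smooth map from a neighborhood of $(0,\sqrt2)$
in $\mathcal X\times\R$ to $\mathcal Y$, which vanishes at $(0,\sqrt2)$. Since
$F$ and the walls are totally geodesic, its derivative in $u$ is
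$u\mapsto L(\beta u)$, up to nonzero constant factors in the components.
Lemma~\ref{lem:linear} and the implicit function theorem give a unique small
solution $u_t$, and $u_t\to0$ in $\mathcal X$ as $t\to\sqrt2$. It is smooth
away from the corners. By uniqueness, it is invariant under the stabilizer of
$U$ in $W$.

\smallskip\noindent\emph{Step 2: the cone.}
The nine images of $F_{u_t}$ under $W$ fit together along their sides. The
other six faces of $X_0$ are triangles in mirrors of $W$. Replace each by the
nearby domain in the same mirror that is bounded by the new sides. Call the
resulting set $X_t$. Sliding along the flow lines of $\Phi$ gives a
homeomorphism of $\Sp^3$ that carries $X_0$ to $X_t$ and is bi-Lipschitz,
uniformly in $t$. So $X_t$ has six pairwise adjacent chambers.

The faces and edges are $C^{1,\alpha}$ up to the vertices, and the four edge
directions at each vertex are close to those of $X_0$. This gives condition (1)
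of Definition~\ref{def:plateau}. All faces are minimal. Each new edge lies in a
mirror, where a face of tension $\sqrt3$ contained in the mirror meets two
mirror-image faces of tension $t$. There \eqref{eq:balance} is exactly
\eqref{eq:angle}. Along the remaining edges, three totally geodesic faces still
meet at equal angles. Thus the cone over $X_t$ is a Plateau cone.

If all its faces were flat, then \eqref{eq:dual} would realize the fifteen
distances between the points \eqref{eq:six-points} in $\R^4$. This is
impossible, because those points are affinely independent.

\smallskip\noindent\emph{Step 3: stability.}
On $X_t$ we have $|A|\leq\varepsilon_t\rho^{\alpha-1}$ and
$|k|\leq\varepsilon_t\rho^{\alpha-1}$, where $\varepsilon_t\to0$. For some
$q>1$, the functions $|A|^2$ and $k$ therefore tend to zero in $L^q$ of the
faces and of the edges, respectively. The Sobolev and trace inequalities hold
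on the faces with uniform constants. For $t$ close to $\sqrt2$ they give
\[
 \int_{X_t}|A|^2\varphi^2+\int_\Gamma|k|\varphi^2
 \leq\frac14\bigl(\|\nabla\varphi\|^2+\|\varphi\|^2\bigr).
\]
Hence $\IF(\varphi)\geq-\frac14\|\varphi\|^2$. The Hardy inequality
$\int_0^\infty r^2(\partial_rf)^2\,\ud r\geq\frac14\int_0^\infty f^2\,\ud r$
now yields \eqref{eq:stable}.
\end{proof}

\end{document}
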